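\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\A}{\mathfrak{A}}
\begin{document}

\title{Uncountable genera in soluble varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

How close to abelian can a finitely generated (f.g.) residually finite group be, if uncountably many other such groups share its finite images? The \emph{genus} of $G$, in the sense of \cite{GZ}, consists of the isomorphism types of f.g. residually finite groups with profinite completion isomorphic to $\widehat{G}$; by \cite{DFPR}, these are the ones with the same finite images as $G$. Pickel showed that a nilpotent group has finite genus \cite{P1} and that a metabelian group may have infinite genus \cite{P2}. The latter is still countable, because P. Hall proved that the f.g. metabelian groups form a countable set \cite{H}.

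Uncountable genera have been found by Pyber \cite{P}, by Nekrashevych \cite{N} and recently, among groups of type $FP$, by Vankov \cite{V}. The soluble examples are due to Nikolov and Segal \cite{NS}. These have four generators and derived length four, and \cite{NS} asks whether derived length three is possible.

It is. In \S1 we construct a genus containing $2^{\aleph_0}$ torsion-free groups with \emph{two generators} and \emph{derived length three}. Neither number can be lowered. The groups are even centre-by-metabelian: each is a central extension of $\Z\wr\Z$, a group whose own genus is a single point \cite{NW}.

We then determine exactly which laws an uncountable soluble genus can satisfy. Theorem \ref{var} lists the minimal soluble varieties that contain one, and shows that cardinality is the only obstruction: \emph{any variety containing uncountably many f.g. soluble groups contains $2^{\aleph_0}$ two-generator soluble groups in a single genus}. The main step is a structure theorem, proved in \S3, for the f.g. soluble groups in all the other varieties. Whether one of those varieties can contain an uncountable genus of insoluble groups is left open.

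The groups of \S1 belong to the family of central extensions introduced by Hall \cite{H}. Residual finiteness in that family has been studied by Vandeputte \cite{Va}, who also uses patterns governed by a $p$-adic valuation. Profinitely closed sets of integers serve as parameters in \cite{D} and \cite{V}. For metanilpotent varieties, residual finiteness and the maximal condition on normal subgroups were investigated by Groves \cite{G}, and no novelty is claimed for that case of Proposition \ref{small}.

\section{Centre-by-metabelian groups}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Modules are right modules, and congruence modulo $0$ means equality.

Fix a prime $\ell$. For each unit $u$ of the ring $\Z_\ell$ of $\ell$-adic integers put
\[
D_u=\bigcup_{i\geq1}\left(\pm u\ell^i+\ell^{2i}\Z_\ell\right),\qquad S_u=D_u\cap\Z .
\]
Elements $a,t$ of a group form a \emph{$u$-pair} if $[a,a^{t^k}]=1$ for all $k\in S_u$. Everything in this section rests on

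\begin{proposition}\label{twist}
Let $u,v\in\Z_\ell^\times$ and let $(a,t)$ be a $u$-pair in a finite group. Then $(a,t^r)$ is a $v$-pair for some integer $r$ prime to the order of $t$.
\end{proposition}

Consider Hall's group
\[
E=\langle a,t\mid c_k:=[a,a^{t^k}]\text{ is central for every }k\in\Z\rangle
\]
and its quotients $\Gamma_u=E/\langle c_k\mid k\in S_u\rangle$. A finite group is an image of $\Gamma_u$ exactly when it is generated by a $u$-pair $(a,t)$ with every $[a,a^{t^k}]$ central. Passing from $t$ to $t^r$, with $r$ as in the proposition, preserves both generation and centrality. So all the $\Gamma_u$ have the same finite images. Together with Lemmas \ref{res} and \ref{iso} below, this gives

\begin{theorem}\label{main}
Each $\Gamma_u$ is a $2$-generator torsion-free centre-by-metabelian group of derived length $3$, and is residually a finite $\ell$-group. The $\Gamma_u$ all have the same profinite completion, while $\Gamma_u\cong\Gamma_v$ only if $u=\pm v$. Hence their genus has cardinality $2^{\aleph_0}$.
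\end{theorem}

\begin{proof}[Proof of Proposition \ref{twist}]
Let $t$ have order $\ell^en$, where $\ell\nmid n$. Choose $r$ with $r\equiv uv^{-1}\pmod{\ell^e}$ and $r\equiv1\pmod n$. Let $k\in S_v$. Then $uv^{-1}k$ lies in the open set $D_u$, so $uv^{-1}k+\ell^{e'}\Z_\ell\subseteq D_u$ for some $e'\geq e$. Choose an integer $j$ with $j\equiv uv^{-1}k\pmod{\ell^{e'}}$ and $j\equiv k\pmod n$. Then $j\in S_u$ and $t^{rk}=t^j$, so $[a,a^{t^{rk}}]=1$.
\end{proof}

\begin{lemma}\label{sets}
\emph{(i)} $S_u=S_v$ if and only if $u=\pm v$.

\emph{(ii)} Let $k$ be an integer outside $S_u\cup\{0\}$. If $n$ is a sufficiently large power of $\ell$, then $2k\not\equiv0\pmod n$ and no element of $S_u$ is congruent to $\pm k$ modulo $n$.
\end{lemma}

\begin{proof}
An integer of $\ell$-adic valuation $i$ lies in $S_u$ if and only if $i\geq1$ and it is congruent to $\pm u\ell^i$ modulo $\ell^{2i}$. This gives (ii). It also shows that $S_u=S_v$ if and only if $u\equiv\pm v\pmod{\ell^i}$ for every $i$, which gives (i).
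\end{proof}

Next we need some test groups. For $m,n\geq0$ let $H(m,n)$ be the group of matrices
\[
\begin{pmatrix}1&\alpha&\delta\\0&z^i&\beta\\0&0&1\end{pmatrix},
\qquad i\in\Z,\quad \alpha,\beta,\delta\in\Z[z^{\pm1}]/(m,z^n-1).
\]
It is generated by $x=1+e_{12}$, $y=1+e_{23}$ and $\tau=\mathrm{diag}(1,z,1)$, and the matrices $\zeta(\delta)=1+\delta e_{13}$ are central. The commutator of two unitriangular matrices with superdiagonals $(\alpha,\beta)$ and $(\alpha',\beta')$ is $\zeta(\alpha\beta'-\alpha'\beta)$. Hence
\begin{equation}\label{comm}
[x^{\tau^i},y^{\tau^j}]=\zeta(z^{i-j}),\qquad [xy,(xy)^{\tau^j}]=\zeta(z^{-j}-z^j).
\end{equation}
Let $T(m,n,k)$ be the quotient of $H(m,n)$ by the group of all $\zeta(\delta)$ such that $z^k$ has coefficient $0$ in $\delta$. This is finite when $m,n>0$, and is an $\ell$-group when $m$ and $n$ are powers of $\ell$.

Say that a pair $(a,t)$ \emph{detects $k$ modulo $n$} if
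\[
[a,a^{t^j}]\neq1\iff j\equiv\pm k\pmod n .
\]
By (\ref{comm}), the pair $(xy,\tau)$ in $T(m,n,k)$ has this property whenever $m>1$ and $2k\not\equiv0\pmod n$. For $k$ and $n$ as in Lemma \ref{sets}(ii), any pair that detects $k$ modulo $n$ is a $u$-pair.

In $\Gamma_u$, put $a_i=a^{t^i}$ and $Z_u=\langle c_k\mid k\in\Z\rangle$. Then $[a_i,a_j]=c_{j-i}$, $c_{-k}=c_k^{-1}$ and $\Gamma_u/Z_u=\Z\wr\Z$.

\begin{lemma}\label{res}
The group $Z_u$ is free abelian on the $c_k$ with $0<k\notin S_u$. The group $\Gamma_u$ is torsion-free, is residually a finite $\ell$-group, and has derived length $3$.
\end{lemma}

\begin{proof}
These $c_k$ generate $Z_u$. Let $c=\prod c_k^{e_k}$ be a finite product of them with some $e_{k_0}\neq0$. Take a power $n>|e_{k_0}|$ of $\ell$ so large that Lemma \ref{sets}(ii) applies to $k_0$, and no other $k$ in the product is congruent to $\pm k_0$ modulo $n$. Then $a\mapsto xy$, $t\mapsto\tau$ defines a homomorphism $\Gamma_u\to T(n,n,k_0)$. It sends $c$ to the image of $\zeta(-e_{k_0}z^{k_0})$, which is non-trivial.

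This proves the first claim, and shows that each non-trivial element of $Z_u$ survives in a finite $\ell$-quotient of $\Gamma_u$. Now $\Z\wr\Z$ is torsion-free and metabelian, and its quotients $C_n\wr C_n$, for $n$ a power of $\ell$, separate its elements. It only remains to see that $\Gamma_u''\neq1$. As $1\notin S_u$, we have $[a_0^{-1}a_1,a_1^{-1}a_2]=c_1^2c_2^{-1}\neq1$.
\end{proof}

\begin{lemma}\label{iso}
If $\Gamma_u\cong\Gamma_v$ then $u=\pm v$.
\end{lemma}

\begin{proof}
Since $\Z\wr\Z$ has trivial centre, $Z_u$ is the centre of $\Gamma_u$. So an isomorphism $\theta:\Gamma_u\to\Gamma_v$ induces an automorphism of $\Z\wr\Z$. This preserves the base group, which is the centralizer of the derived group. Hence $\theta(t)$ acts on the base group as $t^\varepsilon$ with $\varepsilon=\pm1$, and $\theta(a)$ generates the base group as a $\Z[t^{\pm1}]$-module. The units of $\Z[t^{\pm1}]$ are the $\pm t^i$, so there are $i\in\Z$ and $\eta=\pm1$ such that $\theta(a_k)\in a_{i+\varepsilon k}^{\eta}Z_v$ for all $k$. Thus $\theta(c_k)=c_{\varepsilon k}$. By Lemma \ref{res} we get $S_u=\varepsilon S_v=S_v$, and Lemma \ref{sets}(i) applies.
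\end{proof}

\section{Varieties}

Let $\A$ be the variety of abelian groups and $\A_m$ that of abelian groups of exponent dividing $m$, so that $\A_0=\A$. For a prime $p$ write $H_p=H(p,0)$. We call a variety \emph{large} if it contains one of
\begin{equation}\label{list}
\mathrm{var}(H_p)\quad(p\text{ prime}),\qquad \A_p\A_q\A\quad(p,q\text{ distinct primes}),
\end{equation}
and \emph{small} otherwise. The maximal condition on normal subgroups is abbreviated to max-n. In \S3 we prove

\begin{proposition}\label{small}
Every f.g. soluble group in a small variety is nilpotent-by-polycyclic, satisfies max-n, and is residually finite.
\end{proposition}

From this we shall deduce

\begin{theorem}\label{var}
The following are equivalent for a variety of groups $\V$.

\emph{(a)} $\V$ is large.

\emph{(b)} $\V$ contains $2^{\aleph_0}$ pairwise non-isomorphic $2$-generator residually finite soluble groups of derived length $3$ with the same profinite completion.

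\emph{(c)} $\V$ contains uncountably many isomorphism types of f.g. soluble groups.

\emph{(d)} Some f.g. soluble group in $\V$ does not satisfy max-n.

\emph{(e)} Some f.g. soluble group in $\V$ is not residually finite.
\end{theorem}

\begin{proof}
Obviously (b) implies (c). If (c) holds then, for some $r$ and $d$, the free group of rank $r$ in $\V\cap\A^d$ has uncountably many normal subgroups. They cannot all be normal closures of finite sets, so (d) holds. By Proposition \ref{small}, each of (d) and (e) implies (a).

It remains to derive (b) and (e) from (a). We may suppose that $\V$ is one of the varieties (\ref{list}), so that $\V\subseteq\A^3$.

\medskip
\textbf{Claim:} \emph{If $n\geq0$ and $2k\not\equiv0\pmod n$, then some group in $\V$, finite when $n>0$, contains a pair that detects $k$ modulo $n$.}
\medskip

For $\mathrm{var}(H_p)$ take $T(p,n,k)$, which is a quotient of $H_p$. For $\A_p\A_q\A$ we use a device from \cite{NN}. Let $b,b'$ be non-commuting elements of $L=C_p\wr C_q$, and form $L\wr(\Z/n\Z)\in\V$. Let $t$ be the shift, and let $a$ have entry $b$ in position $0$, entry $b'$ in position $k$, and entry $1$ elsewhere. The supports of $a$ and $a^{t^j}$ are disjoint unless $j\equiv0$ or $j\equiv\pm k$. If $j\equiv0$ then $a^{t^j}=a$. If $j\equiv\pm k$ then the supports share one position, where the two entries are $b$ and $b'$. This proves the claim.

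Now let $F$ be the free group of $\V$ on generators $a,t$. Let $K_u$ be the intersection of the kernels of all homomorphisms from $F$ to finite groups that send $(a,t)$ to a $u$-pair. Then $F/K_u$ is residually finite, and its finite images are the finite groups in $\V$ that are generated by a $u$-pair. By Proposition \ref{twist} these do not depend on $u$.

The claim and Lemma \ref{sets}(ii) show that $[a,a^{t^k}]\in K_u$ if and only if $k\in S_u\cup\{0\}$. So there are $2^{\aleph_0}$ distinct subgroups $K_u$. A countable group has only countably many generating pairs, so, as in \cite{NS}, the groups $F/K_u$ fall into $2^{\aleph_0}$ isomorphism classes. Only countably many of these are metabelian, and (b) follows.

Finally, take a pair $(a,t)$ that detects $1$ modulo $0$. Then $[a,a^t]\neq1$. But in a finite image of $\langle a,t\rangle$ where $t$ has order $n$, we have $[a,a^t]=[a,a^{t^{n+1}}]=1$. This gives (e).
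\end{proof}

Residually finite groups with the same finite images satisfy the same laws. Thus \emph{the genus of a f.g. residually finite soluble group is countable whenever the group lies in a small variety}.

No variety in (\ref{list}) contains another. Indeed, derived groups in $\mathrm{var}(H_p)$ are nilpotent $p$-groups, and $H_p'$ is not abelian. Derived groups in $\A_p\A_q\A$ lie in $\A_p\A_q$, where all nilpotent groups are abelian, and one of them has $C_p\wr C_q$ as a section. So (\ref{list}) is precisely the list of minimal soluble varieties containing an uncountable genus.

\section{Small varieties}

Throughout this section $\V$ is a small variety. It contains no $\A_p\A_p\A$ either, since $H_p\in\A_p\A_p\A$. Therefore
\begin{equation}\label{excl}
\A_p\A_m\A\not\subseteq\V\quad\text{whenever $p$ is prime and $m$ is prime or }0 .
\end{equation}

We quote three results. First, $\Z Q$ is right Noetherian if $Q$ is polycyclic \cite{H}. Secondly, f.g. abelian-by-polycyclic groups are residually finite \cite{J,R}. The third is Magnus's theorem \cite{M,B}. Let $F$ be free on $x_1,\dots,x_n$, with Fox derivatives defined by $g-1=\sum(x_i-1)\partial_ig$. Let $R\lhd F$ and let $m$ be prime or $0$. Then $\partial_ig$ and $\partial_ih$ have the same image in $(\Z/m\Z)[F/R]$ for every $i$ if and only if $g\equiv h$ modulo $R'R^m$.

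Put $\Lambda=\Z[z^{\pm1}]$, and call an element of $\Lambda$ \emph{primitive} if its coefficients generate the unit ideal of $\Z$. An ideal that lies in $p\Lambda$ for no prime $p$ contains a primitive element. To see this, choose finitely many of its members whose coefficients together generate $\Z$, shift them to have disjoint supports, and add.

We begin with the effect of excluding the groups $H_p$. Let $P=\Z[z_1^{\pm1},z_2^{\pm1}]$ and $s=z_1z_2$. Let $J$ be the set of all $g=\sum g_{ij}z_1^iz_2^j\in P$ such that
\[
\prod_{i,j}[x^{t^i},y^{t^j}]^{g_{ij}}\in[X,Y,XY]
\]
whenever $G\in\V$, $X,Y\lhd G$, $x\in X$, $y\in Y$ and $t\in G$. The order of the factors is immaterial, since $[X,Y]/[X,Y,XY]$ is abelian. Replacing $x$ or $y$ by a conjugate shows that $J$ is an ideal. Replacing $t$ by $t^r$ shows that $g(z_1^r,z_2^r)\in J$ for all $g\in J$ and $r\in\Z$.

\begin{lemma}\label{integral}
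$P/J$ is finitely generated as a $\Z[s^{\pm1}]$-module.
\end{lemma}

\begin{proof}
Fix a prime $p$. Every non-trivial normal subgroup of $H_p$ contains some $\zeta(\delta)\neq1$. Indeed, if $h$ has middle entry $z^i\neq1$ then $[x,h]$ is unitriangular with $\alpha\neq0$; and a unitriangular matrix with $(\alpha,\beta)\neq(0,0)$ fails to commute with $x$ or with $y$. As $H_p\notin\V$, we may apply this to the $\V$-verbal subgroup of $H_p$. We obtain a law $w$ of $\V$ in three variables with $w(x,y,\tau)=\zeta(\delta)\neq1$.

Setting $\beta=\delta=0$ in each matrix is an endomorphism of $H_p$, and so is setting $\alpha=\delta=0$. Hence $w(x,1,\tau)=w(1,y,\tau)=1$. For the moment let $x,y,t$ be free generators. The law
\[
w'=w(x,y,t)\,w(1,y,t)^{-1}\,w(x,1,t)^{-1}
\]
also takes the value $\zeta(\delta)$ in $H_p$. Since $t$ has exponent sum $0$ in $w$, the word $w'$ lies in the free product $N=\langle x^{t^i}\mid i\in\Z\rangle*\langle y^{t^j}\mid j\in\Z\rangle$, and it maps trivially to both factors. So it lies in the normal closure in $N$ of the commutators $[x^{t^i},y^{t^j}]$. Writing $X,Y$ for the normal closures of $x,y$, we get
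\[
w'\equiv\prod[x^{t^i},y^{t^j}]^{g_{ij}}\pmod{[X,Y,XY]}
\]
for some $g\in P$. Then $g\in J$ because $w'$ is a law, and $g(z,z^{-1})\equiv\delta\not\equiv0\pmod p$ by (\ref{comm}).

As $p$ was arbitrary, there is $g\in J$ with $g(z,z^{-1})$ primitive. Write this element as $g=\sum b_{ij}z_1^is^j$. The integers $b_i=\sum_jb_{ij}$ then generate the unit ideal.

We must show that $z_1$ and $z_1^{-1}$ are integral over $\Z[s^{\pm1}]$ modulo $J$. Since $P$ is Noetherian, it is enough to do so modulo each prime ideal $\mathfrak p\supseteq J$. Let $K$ be the field of fractions of $P/\mathfrak p$. An integral closure in $K$ is an intersection of valuation rings. So it suffices to prove that every valuation $\nu$ of $K$ with $\nu(s)=0$ has $\nu(z_1)=0$.

In $K$ we have $\sum b_{ij}(z_1^is^j)^r=0$ for all $r\in\Z$. Distinct characters of $\Z$ are linearly independent. Hence, for each $\theta\in K^\times$, the sum of those $b_{ij}$ with $z_1^is^j=\theta$ vanishes in $K$. If $\nu(z_1)\neq0$, then $\theta$ determines $i$, because $\nu(\theta)=i\nu(z_1)$. It follows that every $b_i$ vanishes in $K$, a contradiction.
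\end{proof}

To pass from single elements to a polycyclic group $Q$, fix a series $1=Q_0\lhd Q_1\lhd\dots\lhd Q_h=Q$ with $Q_l=Q_{l-1}\langle t_l\rangle$.

\begin{lemma}\label{poly}
Let $M$ be a f.g. $\Z Q$-module.

\emph{(i)} For each $d\geq0$ there is a finite set $B\subseteq M$ such that $M$ is the only additive subgroup $W\supseteq B$ satisfying, for all $a\in M$ and all $l$,
\[
at_l^j\in W\text{ for all }|j|\leq d\ \Longrightarrow\ at_l^j\in W\text{ for all }j\in\Z.\tag{$*$}
\]

\emph{(ii)} Let $I_1,\dots,I_h$ be ideals of $\Lambda$ such that each $\Lambda/I_l$ is a f.g. abelian group. Then $M/\sum_lMI_l(t_l)$ is a f.g. abelian group.
\end{lemma}

\begin{proof}
(i) Let $B$ consist of the elements $at_h^{j_h}\cdots t_1^{j_1}$, where $a$ runs over a finite generating set of $M$ and all $|j_i|\leq d$. We show by induction on $l$ that $W\supseteq bQ_l$ for every $b=at_h^{j_h}\cdots t_{l+1}^{j_{l+1}}$ of this kind. The case $l=0$ is given. For $l>0$, the inductive hypothesis says that $W$ contains $bt_l^jQ_{l-1}=bQ_{l-1}t_l^j$ for $|j|\leq d$, so $W\supseteq bQ_l$ by $(*)$. The case $l=h$ gives $W=M$.

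(ii) Choose $d$ so that the $z^j$ with $|j|\leq d$ span every $\Lambda/I_l$. Now apply (i) to $W=\langle B\rangle+\sum_lMI_l(t_l)$.
\end{proof}

\begin{lemma}\label{noeth}
Let $G\in\V$ be finitely generated, and let $N$ be a nilpotent normal subgroup with $Q=G/N$ polycyclic.

\emph{(i)} $G$ satisfies max-n.

\emph{(ii)} If the centre of $N$ is a f.g. group, then $G$ is polycyclic.
\end{lemma}

\begin{proof}
Suppose that $\omega$ is a $Q$-equivariant biadditive map of $\Z Q$-modules, and that $t\in Q$. For $g\in P$ put $\omega_g(a,b)=\sum g_{ij}\,\omega(at^i,bt^j)$. Note that $\omega_{gs}(a,b)=\omega_g(a,b)t$.

(i) Put $M_i=\gamma_i(N)/\gamma_{i+1}(N)$. As $Q$ is finitely presented, the $\Z Q$-module $M_1$ has a finite generating set $\Omega$. Suppose that $M_i$ is also finitely generated. Commutation induces a map $\omega:M_i\times M_1\to M_{i+1}$ whose values generate $M_{i+1}$, and $\omega_g=0$ for $g\in J$ (take $X=\gamma_i(N)$ and $Y=N$). By Lemma \ref{integral}, there is $d$ such that the $z_1^j$ with $|j|\leq d$ span $P/J$ over $\Z[s^{\pm1}]$. Thus
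\[
\omega(at^m,b)\in\sum_{|j|\leq d}\omega(at^j,b)\,\Z\langle t\rangle\qquad(m\in\Z,\ t\in Q).
\]
Take $B\subseteq M_i$ as in Lemma \ref{poly}(i), and let $M'$ be the submodule generated by the finite set $\omega(B,\Omega)$. Then $W=\{a\in M_i\mid\omega(a,\Omega)\subseteq M'\}$ contains $B$ and satisfies $(*)$, so $W=M_i$. Since $\omega(a,bq)=\omega(aq^{-1},b)q$ for $q\in Q$, it follows that $M'=M_{i+1}$. By induction every $M_i$ is finitely generated, hence Noetherian, and (i) follows.

(ii) Let $(Z_i)$ be the upper central series of $N$. Suppose that $Z_i/Z_{i-1}$ is a f.g. group, where $i\geq1$; we prove the same for $M=Z_{i+1}/Z_i$. Commutation induces $\omega:M\times N/N'\to Z_i/Z_{i-1}$, and $\omega(a,\cdot)=0$ only if $a=0$. Again $\omega_g=0$ for $g\in J$.

Given $t\in Q$, let $\mathfrak a$ be the annihilator of $Z_i/Z_{i-1}$ in $\Z[s^{\pm1}]$, with $s$ acting as $t$. Then $\Z[s^{\pm1}]/\mathfrak a$ is a f.g. abelian group, and by Lemma \ref{integral} so is $P/(J+\mathfrak aP)$. Hence so is $\Lambda/I$, where $I=\{f\mid f(z_1)\in J+\mathfrak aP\}$. For $f\in I$ we have $\omega(af(t),b)=0$ for all $a$ and $b$, so $MI(t)=0$. Now $M$ is a f.g. $\Z Q$-module by (i), and Lemma \ref{poly}(ii) shows that it is a f.g. group.
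\end{proof}

We turn to the effect of (\ref{excl}). A group $U$ \emph{acts nilpotently} on a module $A$ if $A(U-1)^k=0$ for some $k$, where $U-1$ denotes the augmentation ideal of $\Z U$. If two subgroups of an abelian group act nilpotently, then so does their product. If $U\lhd Q$ and $A\rtimes Q\in\V$, then each factor $A_i=A(U-1)^i/A(U-1)^{i+1}$ is a $Q/U$-module with $A_i\rtimes(Q/U)\in\V$.

\begin{lemma}\label{artin}
There is a polynomial $\varphi=(z^e-1)^c$, with $e,c\geq1$, that has the following property. If $A$ is a $\Z Q$-module with $A\rtimes Q\in\V$, if $M$ is an abelian normal subgroup of $Q$, and if $t\in Q$, then $M^{\varphi(t)}$ acts nilpotently on $A$.
\end{lemma}

\begin{proof}
For $m$ prime or $0$, let $I_m$ be the set of $f\in\Lambda$ such that $M^{f(t)}$ acts nilpotently on $A$ for all such $A,Q,M,t$ with $M^m=1$. This is an ideal, and $f\in I_m$ implies $f(z^r)\in I_m$ for all $r$. We may always assume that $Q=M\langle t\rangle$.

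\emph{Step 1: $I_m\not\subseteq m\Lambda$.} Fix a prime $p$. By (\ref{excl}), $\V$ has a law $w\in F=\langle x_1,\dots,x_n\rangle$ outside $R'R^p$, where $R=F''(F')^m$. By Magnus's theorem some derivative of $w$ is non-zero in $\mathbb F_p[F/R]$. Write its image in $\Z[F/R]$ as $\sum_{j=0}^k\lambda_jg_j$, where $p\nmid\lambda_0$ and the $g_j\in F$ are distinct modulo $R$.

By Magnus's theorem again, the vectors $(\partial_ig_j)_{i\leq n}$ are distinct over $(\Z/m\Z)[F/F']$. Choose integers $e_i$ such that $x_i\mapsto z^{e_i}$ separates the finitely many monomials of $F/F'$ that occur. The resulting vectors $(f_{ji})_{i\leq n}\in\Lambda^n$ are distinct modulo $m$. For each $j\geq1$ pick $i(j)$ with $f_{0,i(j)}-f_{j,i(j)}\notin m\Lambda$, and let $f$ be the product of these $k$ differences. Then $f\notin m\Lambda$, since $\Lambda/m\Lambda$ is a domain.

Now let $A,Q,M,t$ be given, with $M^m=1$. For $q_i\in Q$ and $a_i\in A$, the $A$-component of $w(q_1a_1,\dots,q_na_n)$ is $\sum a_i(\partial_iw)(q_1,\dots,q_n)$. So each derivative of $w$, evaluated in $Q$, annihilates $A$. Given $\mathbf b=(b_1,\dots,b_n)\in M\times\dots\times M$, substitute $x_i\mapsto t^{e_i}b_i$. This kills $R$, and sends $g_j$ to $t^{s_j}\chi_j(\mathbf b)$, where $s_j$ does not depend on $\mathbf b$ and
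\[
\chi_j(\mathbf b)=\prod_ib_i^{f_{ji}(t)}
\]
is a homomorphism in $\mathbf b$. Thus, as operators on $A$,
\[
\sum_{j=0}^k\lambda_jt^{s_j}\chi_j(\mathbf b)=0\quad\text{for all }\mathbf b .
\]

We eliminate terms as in the usual proof of the independence of characters. Replace $\mathbf b$ by $\mathbf c_k\mathbf b$, and subtract the original equation multiplied on the right by $\chi_k(\mathbf c_k)$. The last term disappears, and the $j$th acquires the factor $\chi_j(\mathbf c_k)-\chi_k(\mathbf c_k)$. After $k$ such steps, and on cancelling units, we reach
\[
\lambda_0\prod_{j=1}^k\left(\chi_0(\mathbf c_j)\chi_j(\mathbf c_j)^{-1}-1\right)=0\quad\text{for all }\mathbf c_1,\dots,\mathbf c_k .
\]
By varying the $i(j)$th coordinate of $\mathbf c_j$ alone, we can make $\chi_0(\mathbf c_j)\chi_j(\mathbf c_j)^{-1}$ any element of $M^{f(t)}$. Hence $\lambda_0A(M^{f(t)}-1)^k=0$.

Here $\lambda_0$, $f$ and $k$ depend only on $p$, $m$ and $\V$. As $p$ varies, finitely many of the integers $\lambda_0$ generate the unit ideal. The product of the corresponding polynomials $f$ lies in $I_m\smallsetminus m\Lambda$.

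\emph{Step 2: $I_0$ contains a primitive element.} Let $q$ be a prime, and choose $f\in I_q\smallsetminus q\Lambda$. We claim that $qg\in I_0$ implies $fg\in I_0$. Indeed, $U=M^{qg(t)}$ is normal in $Q=M\langle t\rangle$ and acts nilpotently on $A$. The abelian normal subgroup $M^{g(t)}/U$ of $Q/U$ has exponent dividing $q$. So $M^{(fg)(t)}$ acts nilpotently on each of the finitely many non-zero factors $A_i$, and therefore on $A$.

By Step 1, $I_0$ contains some $q^jg$ with $g\notin q\Lambda$. Then $f^jg\in I_0\smallsetminus q\Lambda$. As $q$ was arbitrary, $I_0$ contains a primitive element.

\emph{Step 3.} Let $f\in I_0$ be primitive and let $\mathfrak p\supseteq I_0$ be a prime ideal. Over the domain $\Lambda/\mathfrak p$, the Laurent polynomial $f$ is non-zero and has every $z^r$ as a root. So $z$ has finite order modulo $\mathfrak p$. There are only finitely many minimal primes over $I_0$, whence some $z^e-1$ lies in the radical of $I_0$.
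\end{proof}

\begin{lemma}\label{action}
Let $Q$ be a f.g. nilpotent-by-polycyclic group and $A$ a $\Z Q$-module with $A\rtimes Q\in\V$. Then $Q$ has a normal subgroup $K$, acting nilpotently on $A$, such that $Q/K$ is polycyclic.
\end{lemma}

\begin{proof}
By Lemma \ref{noeth}(i), $Q$ satisfies max-n. So we may assume the result for all proper quotients of $Q$ and all their modules. Let $N\lhd Q$ be nilpotent with $Q/N$ polycyclic, and let $M$ be the centre of $N$. If $M$ is a f.g. group, then $Q$ is polycyclic by Lemma \ref{noeth}(ii), and we take $K=1$.

Suppose not. By max-n, $M$ is a f.g. module for $Q/N$. Lift the generators $t_1,\dots,t_h$ of a polycyclic series of $Q/N$ to $Q$, and put $U_0=\prod_lM^{\varphi(t_l)}$. Lemma \ref{artin} shows that $U_0$ acts nilpotently on $A$. Lemma \ref{poly}(ii) shows that $M/U_0$ is finitely generated, so $U_0\neq1$.

Let $U$ be the set of all $b\in M$ such that $b-1$ is nilpotent on $A$. This is a normal subgroup of $Q$ containing $U_0$. As $U/U_0$ is finitely generated, $U$ is the product of $U_0$ and finitely many cyclic groups, each acting nilpotently. Therefore $U$ acts nilpotently on $A$.

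Apply the result for $Q/U$ to each of the finitely many non-zero factors $A_i$, obtaining subgroups $K_i/U$. Then $K=\bigcap K_i$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Let $G\in\V$ be f.g. and soluble, and let $A$ be the last non-trivial term of its derived series. By induction on the derived length, $Q=G/A$ is nilpotent-by-polycyclic. The subgroup $\{(g,g')\mid gA=g'A\}$ of $G\times G$ is isomorphic to $A\rtimes G$, and so maps onto $A\rtimes Q$. Thus $A\rtimes Q\in\V$.

Lemma \ref{action} gives a normal subgroup $N/A$ of $Q$, with polycyclic quotient, that acts nilpotently on $A$. Intersecting it with a nilpotent normal subgroup of $Q$ having polycyclic quotient, we may assume that $N/A$ is nilpotent. Then $N$ is nilpotent. So $G$ is nilpotent-by-polycyclic, and it satisfies max-n by Lemma \ref{noeth}(i).

For residual finiteness, let $1\neq g\in G$, and factor out a normal subgroup maximal subject to not containing $g$. We may now assume that $g$ lies in every non-trivial normal subgroup of $G$, and it suffices to show that $G$ is finite.

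Let $N$ be as above, with centre $M$. If $M\neq1$ then $g\in M$. By max-n, the abelian-by-polycyclic group $M\rtimes(G/N)$ is finitely generated, hence residually finite. So some submodule of finite index in $M$ omits $g$, and this submodule must be trivial. Thus $M$ is finite in any case, and $G$ is polycyclic by Lemma \ref{noeth}(ii). In particular some normal subgroup of finite index in $G$ omits $g$. That subgroup is trivial, so $G$ is finite.
\end{proof}

\end{document}
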